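\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\def\KK{{\mathbb{K}}}
\def\PP{{\mathbb{P}}}
\def\ZZ{{\mathbb{Z}}}
\def\CC{{\mathbb{C}}}
\def\FF{{\mathbb{F}}}
\def\Oc{{\mathcal{O}}}
\def\Lc{{\mathcal{L}}}

\begin{document}

\begin{frontmatter}

\title{A linear bound for the total order of reducibility of a pencil of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The total order of reducibility of a pencil of plane curves of degree $d$ is known to be at most $d^2-1$, even if the factors are counted with multiplicity. We prove that it is less than $25d/4$, in characteristic $0$ or greater than $d(d-1)$, with no assumption on the base points or on the singularities of the members. We also construct pencils for which it is at least $11d/3-5$, so the true order of growth is linear.
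\end{abstract}

\begin{keyword}
Pencil of algebraic curves \sep spectrum of a rational function \sep Hodge index theorem \sep Euler characteristic
\end{keyword}

\end{frontmatter}

\section*{Introduction}

How many irreducible factors can occur in the reducible members of a pencil of plane curves of degree $d$? The known general bounds are quadratic in $d$. This paper shows that the right order of magnitude is linear.

\medskip

Let $\KK$ be an algebraically closed field and let $r=f/g\in\KK(X,Y)$ be a reduced rational function of degree $d=\max(\deg f,\deg g)\geq 2$. Write $f^\sharp,g^\sharp\in\KK[X,Y,Z]$ for the homogenizations of $f,g$ in degree $d$. For $t=(\mu:\lambda)\in\PP^1$, consider the factorization into distinct irreducible forms
\begin{equation}
\mu f^\sharp+\lambda g^\sharp=\prod_{i=1}^{n(t)}P_{t,i}^{e_{t,i}}.\tag{$\star$}
\end{equation}
The \emph{spectrum} $\sigma(f,g)$ is the set of those $t$ for which $\sum_i e_{t,i}>1$. It is finite exactly when $r$ is non-composite, that is, not of the form $u\circ h$ with $u\in\KK(T)$ of degree at least $2$ (see \cite{Bo}). We always assume this. The \emph{total order of reducibility}, without and with multiplicities, is
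$$\rho(f,g)=\sum_t\big(n(t)-1\big),\qquad m(f,g)=\sum_t\Big(\sum_i e_{t,i}-1\Big).$$
We also set $\omega(f,g)=\sum_{t,i}(e_{t,i}-1)\deg P_{t,i}$, so that $\rho\leq m\leq\rho+\omega$.

\medskip

Ruppert \cite{Ru} proved that $|\sigma(f,g)|\leq d^2-1$ and gave pencils with $3(d-1)$ reducible members. Stein \cite{St} obtained $\rho\leq d-1$ when $g=1$. For arbitrary pencils, the inequality $\rho\leq d^2-1$ is due to Lorenzini \cite{Lo} and Vistoli \cite{Vi}; see also \cite{AHS,Bo}, and \cite{Ch} for a quadratic bound in the degree of the associated derivation. Bus\'e and Ch\`eze \cite{BC} strengthened it in characteristic $0$ to
\begin{equation}
m(f,g)+\omega(f,g)+\theta(f,g)\leq d^2-1,\tag{$\star\star$}
\end{equation}
where $\theta\geq0$ is a further contribution of the multiple factors. The value $\rho=d^2-1$ occurs for $d\leq3$, and \cite{AHS,Vi,BC} ask what happens in higher degree.

More is known when the members of the pencil cross transversally at the base points. One can then compute the Euler characteristic of the blown-up plane fiber by fiber, as Libgober and Yuzvinsky did for line arrangements \cite{LY}. Cogolludo and Libgober \cite{CL} develop this count for transversal pencils and give the bound $3(d-1)$ for the number of reducible members; see \cite{Su,Li} for recent refinements. The count depends on the fact that two components of a member meet in many points outside the base locus. If the general member is singular, most of these intersections can be absorbed by the base points.

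\medskip

Our main result, proved in Section \ref{main}, is that every pencil satisfies
$$\rho(f,g)\leq m(f,g)<\frac{25}{4}\,d,$$
provided that the characteristic of $\KK$ is $0$ or greater than $d(d-1)$. This improves on $d^2-1$ for all $d\geq7$. We also show that $\rho=d^2-1$ is impossible for every $d\geq4$, and we extend the linear bound to any number of variables.

The proof rests on the inequalities of Section \ref{surface}. We keep the Euler characteristic count and recover what is lost at the base points by three applications of the Hodge index theorem, one of them after a base change to a general line. These applications are forms of the classical positivity of the N\'eron--Tate height over a function field (see \cite{Sh}).

In Section \ref{examples} we construct pencils with $\rho\geq 11d/3-5$ for infinitely many $d$. Thus the order of our bound is optimal, and $3(d-1)$ is not a bound for $\rho$, even asymptotically. We do not determine the best constant.

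\subsection*{Notations}
The characteristic of $\KK$ is denoted by $p$. In Sections \ref{surface} and \ref{main} we assume that $p=0$ or $p>d(d-1)$. We write $\sigma,\rho,m,\omega$ when the pencil is understood. The letter $\chi$ stands for the topological Euler characteristic, or the $\ell$-adic one if $\KK\neq\CC$.

\section{The surface attached to a pencil}\label{surface}

Blow up the base points of the pencil, including the infinitely near ones, until none is left. After $N$ blow-ups we get a smooth rational surface $S$ and a morphism $\varphi:S\to\PP^1$. Its fibers $F_t$ are connected, and almost all of them are integral. Let $H$ be the class of a line and let $E_1,\dots,E_N$ be the total transforms of the exceptional curves. These classes are pairwise orthogonal, with $H^2=1$ and $E_j^2=-1$. The class of a fiber and the canonical class are
$$F=dH-\sum_jM_jE_j,\qquad K_S=-3H+\sum_jE_j,$$
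where $M_j\geq1$ and $\sum_jM_j^2=d^2$. Define rational numbers $s$ and $\nu$ by
$$sd=\sum_jM_j,\qquad \nu d=\#\{j\mid M_j=1\}.$$
Then
\begin{equation}\label{N}
\nu\leq s\leq d,\qquad N\leq\frac{(s+\nu)d}{2}\leq sd,\qquad 2\gamma-2=(s-3)d,
\end{equation}
where $\gamma$ is the arithmetic genus of a fiber.

The general fiber is smooth. For $p=0$ this is Bertini's theorem. For $p>0$ it follows from Tate's theorem \cite{Ta} that a regular, geometrically integral projective curve of arithmetic genus $\gamma$ is smooth if $p>2\gamma+1$. Indeed, $2\gamma+1\leq d^2-3d+3<p$. We may therefore use the inequality
\begin{equation}\label{euler}
\sum_{t\in\PP^1}\big(\chi(F_t)-(2-2\gamma)\big)\leq\chi(S)-2(2-2\gamma)=N+2(s-3)d+3.
\end{equation}
It is an equality for $p=0$ \cite[III.11.4]{BHPV}. For $p>0$ the difference between the two sides is a sum of nonnegative wild ramification terms \cite{Do}.

We use the Hodge index theorem in the following form: on a smooth projective surface fibered over a curve, a real divisor class orthogonal to a fiber has nonpositive square. We also use Zariski's lemma: a divisor supported in fibers has square zero only if it is a rational combination of whole fibers. Choose all but one of the irreducible curves in each reducible fiber. By Zariski's lemma, the chosen curves and $F$ are linearly independent in $F^\perp$, which has rank $N$. Hence
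\begin{equation}\label{rank}
\rho\leq N-1.
\end{equation}
As $N\leq d^2$, this recovers the bound of Lorenzini and Vistoli.

\medskip

By a \emph{component} we mean the strict transform $A\subset S$ of a curve $P_{t,i}=0$ with $t\in\sigma$. We denote by $d_A$ the degree of this plane curve, by $e_A$ its exponent in $(\star)$ and by $\gamma_A$ its geometric genus. We put
$$w_A=\frac{d_A}{d}<1,\qquad k_A=-A^2\geq0,\qquad y_A=(s-3)d_A+2-2\gamma_A.$$
If $e_A=1$, the fiber containing $A$ is reducible, so $k_A>0$.

\begin{Lem}\label{count}
Summing over all components, we have
$$(s-3)\omega+\sum_Ay_A\leq 2N+4(s-3)d+6.$$
\end{Lem}

\begin{proof}
Fix $t\in\PP^1$ and let $G$ be the reduced curve underlying $F_t$. Let $C$ run over the irreducible curves in $G$, with geometric genera $\gamma_C$. Set $b=\sum_{q\in G}(b_q-1)$, where $b_q$ is the number of branches of $G$ at $q$. Comparing $G$ with its normalization gives
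$$\chi(F_t)=2\sum_C(1-\gamma_C)-b,\qquad 1-h^1(\Oc_G)\leq\sum_C(1-\gamma_C)-b.$$
Since $S$ is rational, $h^1(\Oc_{F_t})=h^2(\Oc_S(-F))$ does not depend on $t$, and so it equals $\gamma$. As $\Oc_G$ is a quotient of $\Oc_{F_t}$, we get $h^1(\Oc_G)\leq\gamma$. Therefore $0\leq b\leq\gamma-1+\sum_C(1-\gamma_C)$, and
$$\chi(F_t)-(2-2\gamma)\geq\gamma-1+\sum_C(1-\gamma_C)\geq0.$$

Now let $t\in\sigma$. The exceptional curves in $F_t$ are rational, so we may drop them from the last sum. Since $2\gamma-2=(s-3)\sum_{A\subset F_t}e_Ad_A$, we obtain
$$2\big(\chi(F_t)-(2-2\gamma)\big)\geq(s-3)\sum_{A\subset F_t}(e_A-1)d_A+\sum_{A\subset F_t}y_A.$$
It remains to sum over $t\in\sigma$ and apply \eqref{euler}.
\end{proof}

Call a component \emph{small} if $d_A\leq s-1$, and \emph{large} otherwise. Let $n_0$ be the number of small components, let $\Lc$ be the set of large ones, and let $\Lc_1=\{A\in\Lc\mid e_A=1\}$. We set
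$$\kappa=\sum_{A\in\Lc}k_A,\qquad R=\sum_{A\in\Lc_1}(1-w_A).$$
The next proposition bounds $n_0$ and $\kappa$ simultaneously.

\begin{Prop}\label{key}
For every real number $\beta$ with $0<\beta\leq1$,
$$(s-1)n_0+(s-3)\omega+(1-\beta)\kappa\leq 2N+4(s-3)d+6+\frac{N-s^2}{4\beta}.$$
\end{Prop}

\begin{proof}
If $A$ is small, the inequality $2\gamma_A-2\leq d_A(d_A-3)$ gives
$$y_A\geq d_A(s-d_A)\geq s-1.$$
To treat the large components, consider the class
$$D=K_S-(s-3)H=\sum_jE_j-sH.$$
It satisfies $D\cdot F=0$ and $D^2=s^2-N$. By adjunction, $2\gamma_A-2\leq A^2+K_S\cdot A$, that is, $y_A\geq k_A-D\cdot A$. Put $W=\sum_{A\in\Lc}A$. Distinct irreducible curves have nonnegative intersection, so $-W^2\leq\kappa$. The Hodge index theorem gives $(D+2\beta W)^2\leq0$, whence
$$D\cdot W\leq\beta\kappa+\frac{N-s^2}{4\beta}.$$
Thus $\sum_{A\in\Lc}y_A\geq(1-\beta)\kappa-(N-s^2)/(4\beta)$, and the result follows from Lemma \ref{count}.
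\end{proof}

We now give two ways of bounding $R$ in terms of $\kappa$. The first is useful when there are many simple base points.

\begin{Lem}\label{simple}
If $\nu>0$, then $(s-1)R\leq\dfrac{2\kappa}{\nu}+\dfrac d2$.
\end{Lem}

\begin{proof}
Let $J=\{j\mid M_j=1\}$ and $D_1=\sum_{j\in J}E_j-\nu H$. Then $D_1\cdot F=0$ and $-D_1^2=\nu d-\nu^2\leq\nu d$. Take $A\in\Lc_1$ and write $A=d_AH-\sum_jc_jE_j$. We have $A^2=(A-w_AF)^2$, and $c_j^2\geq c_j$ because $c_j$ is an integer. Hence
\begin{align*}
k_A=\sum_j(c_j-w_AM_j)^2&\geq\sum_{j\in J}\big((1-2w_A)c_j+w_A^2\big)\\
&=(1-2w_A)\,D_1\cdot A+\nu d_A(1-w_A).
\end{align*}
Set $\Phi=\sum_{A\in\Lc_1}(1-2w_A)A$. Summing over $\Lc_1$ and using $d_A>s-1$, we find
$$\nu(s-1)R\leq\kappa-D_1\cdot\Phi.$$
The coefficients of $\Phi$ lie in $[-1,1]$, and $(\sum_{A\in\Lc_1}A)^2\leq0$. With sums taken over $\Lc_1$, it follows that
$$-\Phi^2\leq\sum_Ak_A+\sum_A\sum_{B\neq A}A\cdot B\leq2\sum_Ak_A\leq2\kappa.$$
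Finally, $(D_1-\Phi)^2\leq0$ gives $-D_1\cdot\Phi\leq\kappa+\nu d/2$, which proves the lemma.
\end{proof}

The second way makes no use of the base points.

\begin{Lem}\label{line}
Summing over the components with $e_A=1$, we have
$$\sum_{e_A=1}\frac{d_A(1-w_A)^2}{k_A}\leq 2d-2-\omega.$$
In particular $\omega\leq2d-2$, and if $s\geq1$ then
\begin{equation}\label{Rline}
(s-1)R\leq\frac\kappa2+\frac{s-1}{2}\,(2d-2-\omega).
\end{equation}
\end{Lem}

\begin{proof}
Choose a line $L$ that avoids the base points and the finitely many singular points of the reduced curves underlying the members of the pencil, and that is transversal to every component. We view $L$ as a curve on $S$. The map $\varphi|_L$ has degree $d$. Let $S'$ be obtained from the integral surface $S\times_{\PP^1}L$ by normalizing and then resolving the remaining singular points. We have a morphism $\psi:S'\to S$ of degree $d$ and a fibration $\varphi':S'\to L$. The diagonal of $L\times_{\PP^1}L$ lifts to a section $P$ of $\varphi'$, and $\psi$ maps $P$ isomorphically onto $L$.

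We first compute $P^2$. Near $L$, the differential $T_S\to\varphi^*T_{\PP^1}$ vanishes exactly on the multiple components. It does so to order $e_A-1$, because $e_A\leq d$ is invertible in $\KK$. Its kernel $T$ is thus a line subbundle of $T_S$ near $L$, and
$$\deg T|_L=3-(2d-\omega).$$
We claim that $\varphi'$ is smooth along $P$ and that $\psi$ identifies its relative tangent bundle along $P$ with $T|_L$. Over a point of $L$ at which $\varphi$ is smooth, this is clear by base change. Any other point of $L$ lies on a multiple component, of multiplicity $e$ say. There we choose formal coordinates $(u,v)$ on $S$ such that $L=\{v=0\}$ and $\varphi=u^e$. If $u'$ is the induced coordinate on the factor $L$, the fiber product has equation $u^e=u'^e$. Its normalization consists of $e$ disjoint smooth sheets, and $P$ lies on the sheet $u=u'$. The map $\psi$ sends this sheet isomorphically to the formal neighborhood in $S$, and it turns $\varphi'$ into the function $u$. This proves the claim. The normal bundle of $P$ is therefore $T|_L$, so $P^2=3-2d+\omega$.

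The class $\Gamma=P-\frac1d\psi^*H$ is orthogonal to the fibers of $\varphi'$. Since $P\cdot\psi^*H=1$ and $(\psi^*H)^2=d$, we have
$$-\Gamma^2=2d-3-\omega+\frac1d\leq2d-2-\omega.$$
Let $A$ be a component with $e_A=1$, and let $q$ be one of the $d_A$ points of $A\cap L$. The map $\varphi|_L$ is unramified at $q$. So $\psi$ is \'etale along $\varphi'^{-1}(q)$ and maps this fiber isomorphically onto the fiber containing $A$. The copy $A_q$ of $A$ in $\varphi'^{-1}(q)$ satisfies
$$A_q^2=-k_A,\qquad A_q\cdot P=1,\qquad A_q\cdot\Gamma=1-w_A.$$
The curves $A_q$ lie in distinct fibers of $\varphi'$. The Hodge index theorem on $S'$ now yields
$$0\geq\Big(\Gamma+\sum_{A,q}\frac{1-w_A}{k_A}A_q\Big)^2=\Gamma^2+\sum_{e_A=1}\frac{d_A(1-w_A)^2}{k_A},$$
which is the first assertion. For \eqref{Rline}, note that every $A\in\Lc_1$ satisfies
$$(s-1)(1-w_A)\leq\frac{k_A}{2}+\frac{(s-1)^2(1-w_A)^2}{2k_A}\leq\frac{k_A}{2}+\frac{s-1}{2}\cdot\frac{d_A(1-w_A)^2}{k_A},$$
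and sum over $\Lc_1$.
\end{proof}

The inequality $\omega\leq2d-2$ is classical; \cite{BC} traces it to Darboux and Poincar\'e.

\section{A linear upper bound for the total order of reducibility}\label{main}

\begin{Thm}\label{bound}
Let $r=f/g\in\KK(X,Y)$ be a non-composite reduced rational function of degree $d\geq2$, and assume that $p=0$ or $p>d(d-1)$. Then
$$\rho(f,g)\leq m(f,g)<\frac{25}{4}\,d.$$
\end{Thm}

\begin{proof}
If $s<4$, then \eqref{N}, \eqref{rank} and Lemma \ref{line} give
$$m\leq\rho+\omega\leq sd-1+2d-2<6d.$$
From now on we assume that $x:=s-1\geq3$.

We claim that
\begin{equation}\label{mcount}
m\leq n_0+\omega+R.
\end{equation}
Fix $t\in\sigma$ and consider its contribution $\sum_{A\subset F_t}e_A-1$ to $m$. A small component has $e_A\leq1+(e_A-1)d_A$. A large component with $e_A\geq2$ has $d_A\geq2$, hence $e_A\leq(e_A-1)d_A$. Finally, suppose that $F_t$ contains $l$ components of $\Lc_1$. Their degrees add up to at most $d$, so $l-1$ is at most the sum of their numbers $1-w_A$. Adding these inequalities over $t\in\sigma$ proves \eqref{mcount}.

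Multiply \eqref{mcount} by $x$ and apply Proposition \ref{key}. Since $s^2/(4\beta)\geq4$, we obtain, for all $0<\beta\leq1$,
\begin{equation}\label{master}
xm\leq\Big(2+\frac1{4\beta}\Big)N+4(x-2)d+2+2\omega+xR-(1-\beta)\kappa.
\end{equation}

Suppose first that $\nu\leq4$, and take $\beta=1/2$. By \eqref{N}, $\frac52N\leq\frac54(x+5)d$. By \eqref{Rline}, and because $(x+1)/2\geq2$,
$$2+2\omega+xR-\frac\kappa2\leq2+2\omega+\frac x2(2d-2-\omega)\leq2+\frac{x+1}{2}(2d-2)\leq(x+1)d.$$
Thus \eqref{master} gives
$$xm\leq\Big(\frac54(x+5)+4(x-2)+x+1\Big)d=\Big(\frac{25}{4}x-\frac34\Big)d.$$

Suppose now that $\nu>4$, and take $\beta=1-2/\nu$. Lemma \ref{simple} gives $xR-(1-\beta)\kappa\leq d/2$, and we have $2+2\omega\leq4d$. Moreover, by \eqref{N},
\begin{align*}
\Big(2+\frac1{4\beta}\Big)\frac Nd&\leq\frac98(s+\nu)+\frac{2\nu+(s-\nu)}{4(\nu-2)}\\
&\leq\frac98(s+\nu)+1+\frac{s-\nu}{8}\leq\frac94s+1.
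\end{align*}
Thus \eqref{master} gives
$$xm\leq\Big(\frac94(x+1)+1+4(x-2)+4+\frac12\Big)d=\Big(\frac{25}{4}x-\frac14\Big)d.$$
In both cases $m<25d/4$.
\end{proof}

The term $\theta$ of $(\star\star)$ cannot be included in a linear bound. By its definition in \cite{BC}, a member with $n$ distinct factors that contributes $\omega_t$ to $\omega$ contributes $n-2+\binom{\omega_t+2}{2}$ to $m+\omega+\theta$. For the pencil spanned by $X^d$ and $Y^{d-1}Z$, the total is $\binom{d+1}{2}-1+\binom d2=d^2-1$. So $(\star\star)$ is sharp in every degree. For $\rho$ and $m$ themselves, the following corollary covers the degrees $4$, $5$ and $6$ as well.

\begin{Cor}
Under the hypotheses of Theorem \ref{bound}, if $d\geq4$ then $\rho(f,g)<d^2-1$. If moreover $p=0$, then $m(f,g)<d^2-1$.
\end{Cor}

\begin{proof}
Suppose that $\rho\geq d^2-1$. Then \eqref{N} and \eqref{rank} force $N=d^2$ and $s=d$. All components are then small, so $n_0=\rho+|\sigma|$, and Proposition \ref{key} gives $n_0\leq6(d-1)$. Since $\rho\leq(d-1)|\sigma|$, we get $\rho\leq6(d-1)^2/d$. This is less than $d^2-1$ for $d\geq4$, a contradiction. If $p=0$ and $m\geq d^2-1$, then $(\star\star)$ implies $\omega=0$, so $m=\rho$, which has just been excluded.
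\end{proof}

As in \cite{BC}, Bertini's theorem carries the bound over to more variables, with the same definitions.

\begin{Cor}
Let $r=f/g\in\KK(X_1,\dots,X_n)$, $n\geq2$, be non-composite and reduced of degree $d\geq2$. If $p=0$ or $p>d(d-1)$, then $m(f,g)<25d/4$.
\end{Cor}

\begin{proof}
Consider the finitely many forms $P_{t,i}$ with $t\in\sigma$, together with one irreducible member of the pencil. Their restrictions to a general plane of $\PP^n$ are irreducible and pairwise non-proportional \cite{Jo}. The restricted pencil has degree $d$ and an irreducible general member, and its total order of reducibility with multiplicities is at least $m(f,g)$. Theorem \ref{bound} applies to it.
\end{proof}

The sparse bounds of \cite{BC} grow like the area of the Newton polygon. The next bound grows like a length.

\begin{Cor}
Let $p=0$ and let $r=f/g\in\KK(X,Y)$ be non-composite and reduced. Suppose that some affine automorphism of $\ZZ^2$ maps the supports of both $f$ and $g$ into the triangle with vertices $(0,0)$, $(h,0)$, $(0,h)$. Then $\rho(f,g)<25h/4+3$.
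\end{Cor}

\begin{proof}
The automorphism gives a monomial change of variables that turns $r$ into a non-composite function of degree at most $h$. It preserves the number of irreducible factors of each member in the ring of Laurent polynomials. Each of the forms $X$, $Y$, $Z$ divides at most one member of a pencil, so $\rho$ drops by at most $3$ under this change. Now apply Theorem \ref{bound}, the case of degree $1$ being trivial.
\end{proof}

\section{Pencils with many reducible factors}\label{examples}

A pencil with three members that split into $d$ distinct lines has $\rho\geq3(d-1)$. Such pencils come from finite subgroups of plane cubics \cite{Yu}. We show that some of them have further members with many factors. In the next two propositions, $\KK=\CC$.

\begin{Prop}\label{dickson}
For every $d\geq2$ there is a non-composite rational function of degree $d$ with $\rho\geq3(d-1)+\lceil d/2\rceil-1$.
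\end{Prop}

\begin{proof}
Put $X=u+v$ and $Y=uv$. Let $f(X,Y)=u^d+v^d$, a polynomial of degree $d$ in $X,Y$, and let $g=Y^d+1$. The member $f-2g$ has degree $d$ and equals $(1-2u^d)v^d+u^d-2$. It is irreducible by Eisenstein's criterion, so $f/g$ is reduced and non-composite. Each of the three members
$$g,\qquad g-f=\prod_{\zeta^d=1}(Y-\zeta X+\zeta^2),\qquad g+f=\prod_{\zeta^d=-1}(Y-\zeta X+\zeta^2)$$
has $d$ distinct linear factors. Finally, $f=\prod_{\zeta^d=-1}(u-\zeta v)$, and grouping $\zeta$ with $\zeta^{-1}$ gives $\lceil d/2\rceil$ distinct factors in $\CC[X,Y]$.
\end{proof}

\begin{Prop}\label{fermat}
For every $d=n^2$ with $n\geq2$ there is a non-composite rational function of degree $d$ with $\rho\geq\frac{11}{3}d-5$.
\end{Prop}

\begin{proof}
Let $E$ be the cubic $X^3+Y^3+Z^3=0$, with a flex as origin. The dual plane $\Pi$ is the quotient of $\{(a,b,c)\in E^3\mid a+b+c=0\}$ by the symmetric group $\mathfrak S_3$. Multiplication by $n$ induces a finite morphism $\Psi:\Pi\to\Pi$ of degree $n^4$, so the pull-back of a line has degree $d$. This morphism is \'etale above every triple of distinct points.

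The line $Z=0$ meets $E$ in three distinct points, and so it defines such a triple $o\in\Pi$. Pull back by $\Psi$ the pencil of lines through $o$. The resulting pencil has degree $d$ and $d^2$ distinct base points. Its general member is therefore smooth, hence irreducible.

The lines through $o$ are the lines $\ell_q\subset\Pi$ dual to the points $q$ of $Z=0$. If $q\in E$, then $\ell_q$ consists of the triples containing $q$. So $\Psi^{-1}(\ell_q)$ is the union of the $d$ lines $\ell_b$ with $nb=q$. This gives three members with $d$ factors each.

Now let $q$ be $(1:0:0)$ or $(0:1:0)$. Then $\ell_q$ consists of the orbits of the automorphism of $E$ that multiplies $X$, respectively $Y$, by a primitive cube root of unity. This automorphism has order $3$ and has fixed points. It therefore has the form $a\mapsto\zeta a+h_0$, where $\zeta$ is complex multiplication by a primitive cube root of unity. For each of the $d$ points $h\in E$ with $nh=h_0$, the irreducible curve
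$$C_h=\{(a,\ \zeta a+h,\ \zeta^2a-h)\mid a\in E\}$$
maps onto an irreducible component of $\Psi^{-1}(\ell_q)$. Two of these curves have the same image only if an element of $\mathfrak S_3$ carries one to the other. A transposition cannot do so, since it changes the tangent direction $(1:\zeta:\zeta^2)$. Hence $\Psi^{-1}(\ell_q)$ has at least $d/3$ irreducible components. Altogether, $\rho\geq3(d-1)+2(d/3-1)$.
\end{proof}

Some hypothesis on the characteristic is necessary in Theorem \ref{bound}. Let $d$ be a power of $p>0$, and take $f=X^d-X$ and $g=Y^d-Y$. The member $g$ and the members $f-cg$ with $c\in\FF_d$ each split into $d$ distinct lines. For $c\notin\FF_d$, the member $f-cg$ equals $U^d-V$ in the coordinates $U=X-c^{1/d}Y$ and $V=X-cY$, so it is irreducible. Thus $\rho=d^2-1$ for this pencil.

\medskip

Let $\rho_d$ and $m_d$ be the largest values of $\rho$ and $m$ among complex pencils of degree $d$. Theorem \ref{bound} and Propositions \ref{dickson} and \ref{fermat} give
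$$\frac72d-4\leq\rho_d\leq m_d<\frac{25}{4}d\quad(d\geq2),\qquad\limsup_{d\to\infty}\frac{\rho_d}{d}\geq\frac{11}{3}.$$
The exact constants remain open. A $4$-net of order $d$ gives a pencil with $\rho\geq4(d-1)$. So a proof that $\rho_d<4(d-1)$ for all $d\geq4$ would also settle the conjecture, recalled in \cite{Li}, that the Hesse configuration is the only $4$-net in the complex plane.

\begin{thebibliography}{99}

\bibitem{AHS} S.~S. Abhyankar, W.~J. Heinzer, A. Sathaye, Translates of polynomials, in: A tribute to C.~S. Seshadri, Birkh\"auser, 2003; arXiv:1508.07385.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, Compact complex surfaces, 2nd ed., Springer, 2004.

\bibitem{Bo} A. Bodin, Reducibility of rational functions in several variables, Israel J. Math. 164 (2008) 333--347.

\bibitem{BC} L. Bus\'e, G. Ch\`eze, On the total order of reducibility of a pencil of algebraic plane curves, J. Algebra 341 (2011); arXiv:0812.4706.

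\bibitem{Ch} G. Ch\`eze, Bounding the number of remarkable values via Jouanolou's theorem, arXiv:1310.1275.

\bibitem{CL} J.~I. Cogolludo, A. Libgober, Free quotients of fundamental groups of smooth quasi-projective varieties, arXiv:1904.00969.

\bibitem{Do} I.~V. Dolgachev, The Euler characteristic of a family of algebraic varieties, Math. USSR-Sb. 18 (1972) 303--319.

\bibitem{Jo} J.-P. Jouanolou, Th\'eor\`emes de Bertini et applications, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem{Li} A. Libgober, Fundamental groups of the complements to reducible curves on smooth surfaces with restricted classes of components, arXiv:2608.06136.

\bibitem{LY} A. Libgober, S. Yuzvinsky, Cohomology of the Orlik--Solomon algebras and local systems, Compositio Math. 121 (2000) 337--361.

\bibitem{Lo} D. Lorenzini, Reducibility of polynomials in two variables, J. Algebra 156 (1993) 65--75.

\bibitem{Ru} W. Ruppert, Reduzibilit\"at ebener Kurven, J. Reine Angew. Math. 369 (1986) 167--191.

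\bibitem{Sh} T. Shioda, Mordell--Weil lattices for higher genus fibration over a curve, in: New trends in algebraic geometry, Cambridge Univ. Press, 1999.

\bibitem{St} Y. Stein, The total reducibility order of a polynomial in two variables, Israel J. Math. 68 (1989) 109--122.

\bibitem{Su} H. Suluyer, Curves in high degree plane pencils with bounded degree components, arXiv:2606.27890.

\bibitem{Ta} J. Tate, Genus change in inseparable extensions of function fields, Proc. Amer. Math. Soc. 3 (1952) 400--406.

\bibitem{Vi} A. Vistoli, The number of reducible hypersurfaces in a pencil, Invent. Math. 112 (1993) 247--262.

\bibitem{Yu} S. Yuzvinsky, Realization of finite abelian groups by nets in $\PP^2$, Compositio Math. 140 (2004) 1614--1624.

\end{thebibliography}

\end{document}
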